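# The Exact Computational Level of Symbolic Dynamics at the Onset of Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accumulation of period doubling is described by an indexed language for unimodal maps. For bimodal maps, Lakdawala obtained a language that is context-sensitive but not indexed. Between these two classes lies the infinite hierarchy of higher-order pushdown automata, and we locate the onset of chaos within it. For any number of turning points, the language of a period-doubling attractor is indexed if and only if its symbol frequencies are rational. For a bimodal map, the least level of a deterministic automaton recognising this language is exactly one more than the level needed to print the binary digits of the frequencies. Every deterministic level from the second upwards therefore occurs on the bimodal boundary of chaos. No fixed level suffices even with nondeterminism. Lakdawala's language has level exactly three.

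## 1. Introduction

The border between regular and chaotic motion is a natural testing ground for the idea that a dynamical system is as complex as the machine needed to describe it. For the period-doubling limit of unimodal maps, Crutchfield and Young [1] showed that the symbol sequences of the attractor form an indexed language. Lakdawala [2] reached the same class through kneading sequences, and went on to bimodal maps. He encoded the boundary of chaos of MacKay and Tresser [3] in a single language $\mathcal B_\infty$, and proved it context-sensitive but not indexed. This suggested the linear bounded automaton as the model for the bimodal case.

Later work has concentrated on unimodal maps. The Feigenbaum language belongs to the subclass ET0L of the indexed languages (see [4]), and Moore and Lakdawala [5] recognised it in real time with one queue. Kůrka [6] found unimodal languages that are not context-sensitive, or not even recursive. Rojas and Yampolsky [7] showed that Turing completeness, in their sense, requires positive entropy in the logistic family. We know of no refinement of the bimodal classification in [2].

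That classification leaves two questions open. It does not say where the onset of chaos lies in the wide gap between indexed and context-sensitive languages. Also, since $\mathcal B_\infty$ lists all routes to chaos at once, it does not say which machine an individual map requires.

We address both questions using Maslov's hierarchy [8] of automata with stacks of stacks. To an individual map we attach, as in [1, 5], the language of its attractor. Theorem 4.1 decides when this language is indexed, for any number of turning points. Theorem 4.2, the main result, gives its exact deterministic level for every bimodal period-doubling attractor. Theorem 4.3 treats nondeterministic machines, and Theorem 5.1 gives the exact level of $\mathcal B_\infty$.

## 2. The symbolic dynamics of period-doubling attractors

In this section we describe the symbol sequences as periodic words with holes, which are filled in generation by generation.

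### 2.1. The multimodal case

Let $f$ be a continuous map of $I=[0,1]$ into itself with finitely many turning points, strictly monotone on each lap. The laps are our symbols. Suppose that for each $n\ge0$ there are disjoint closed intervals $J_{n,t}$, $t\in\mathbb Z/2^n$, with
$$f(J_{n,t})\subset J_{n,t+1},\qquad J_{n+1,t}\subset J_{n,t},\qquad \max_t|J_{n,t}|\to0 .$$
These are the intervals of *generation* $n$, and $\Lambda=\bigcap_n\bigcup_tJ_{n,t}$ is a *period-doubling attractor*. We identify $\Lambda$ with the 2-adic integers, so that $f(x)=x+1$.

Let $\mu$ be the invariant measure on $\Lambda$, which gives each $J_{n,t}$ mass $2^{-n}$. The frequency of a symbol is the measure of its lap. For a turning point $c$ put $\beta_c=\mu[0,c]$. The *frequency word* $\varphi$ is the infinite word whose $n$th letter lists the $n$th binary digits of the numbers $\beta_c$. It is eventually periodic exactly when all symbol frequencies are rational.

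Let $\theta_1,\dots,\theta_m$ be the turning points in $\Lambda$. Fix $n_0$ such that they lie in different intervals of generation $n_0$, and no other turning point lies in an interval of that generation. We have $m\ge1$. Otherwise, with $n=n_0$, the map $f^{2^{n+1}}$ would be increasing on $J_{n,0}$ while sending each of $J_{n+2,0}$ and $J_{n+2,2^{n+1}}$ into the other.

Call $x\in\Lambda$ *regular* if it lies in no $\theta_i+\mathbb Z$, and write $\sigma(x)$ for its lap. The language of the attractor is
$$\mathcal L(\Lambda)=\{\sigma(x)\sigma(x+1)\cdots\sigma(x+N-1):\ x\text{ regular},\ N\ge0\}.$$
We call $x$ the *phase* of this occurrence of the word. If $u\in\mathcal L(\Lambda)$ has length $q2^n$, it visits each interval of generation $n$ exactly $q$ times. The number $N_c(u)$ of its symbols to the left of $c$ therefore satisfies
$$\bigl|N_c(u)-\beta_c|u|\bigr|\le q. \tag{1}$$

For $n\ge n_0$, a point $x\equiv\theta_i \pmod{2^n}$ is an *$n$-hole of type $i$*. The symbol of a point that is not an $n$-hole depends only on its residue modulo $2^n$. The $n$-holes of type $i$ that are not $(n+1)$-holes lie in $J_{n+1,\theta_i+2^n}$. They all carry the same symbol $e_n(i)$, one of the two laps adjacent to $\theta_i$.

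Digit $n+1$ in a binary expansion of $\beta_{\theta_i}$ is $1$ precisely when $e_n(i)$ is the left lap. For turning points outside $\Lambda$, the number $\beta_c$ is a dyadic rational. Thus $\varphi$ and the sequence of vectors $e_n$ agree up to renaming, a finite prefix, and eventually constant coordinates.

Suppose an $n$-hole of type $i$ is followed, $\delta$ steps later, by the next $n$-hole, which has type $j$. We say that the *link* $i\to j$ is *kept* at generation $n$ if $\theta_i+\delta\equiv\theta_j\pmod{2^{n+1}}$, and *broken* otherwise.

**Lemma 2.1.** *Let $n>n_0$. The number of broken links is odd, and the link $i\to j$ is kept if and only if $e_n(j)=e_{n-1}(j)$.*

*Proof.* Modulo $2^{n+1}$, the quantity $\theta_i+\delta-\theta_j$ is $0$ for a kept link and $2^n$ for a broken one. Its sum over the $m$ links is $2^n$, which proves the first assertion.

Let $G_t$ be the closed gap between the two intervals of generation $n$ inside $J_{n-1,t}$. Since $f(G_t)\supset G_{t+1}$, there is an orbit $\pi_t\in G_t$ of period $2^{n-1}$. It avoids the intervals of generation $n$. Let $H_t$ be the convex hull of $J_{n,t}$ and $\pi_t$. There is no turning point in $H_t\setminus J_{n,t}$, so $f(H_t)\subset H_{t+1}$.

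The map $f^\delta:H_{\theta_i}\to H_{\theta_j}$ thus folds only at $\theta_i$, and sends the endpoint $\pi_{\theta_i}$ to the endpoint $\pi_{\theta_j}$. Hence $\theta_i+\delta$ is the point of the image farthest from $\pi_{\theta_j}$. The image meets both intervals of generation $n+1$ in $J_{n,\theta_j}$, so $\theta_i+\delta$ lies in the farther one. The link is kept exactly when $\theta_j$ also lies in that one, that is, when the other one is on the same side of $\theta_j$ as $\pi_{\theta_j}$. This says that $e_n(j)=e_{n-1}(j)$. ∎

**Lemma 2.2.** *Two occurrences of a word of length at least $2^{n+3}$ have phases congruent modulo $2^n$.*

*Proof.* Let $x\not\equiv y\pmod{2^n}$ be regular. For some $0\le t<2^{n+2}$, the point $x+t$ lies in one of the two inner intervals among the four of generation $n+2$ in $J_{n,0}$. Since $y+t\notin J_{n,0}$, one of the outer intervals lies strictly between $x+t$ and $y+t$. It contains a point $\theta_1-t'$ with $0\le t'<2^{n+2}$.

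As long as the two itineraries agree, $f$ preserves betweenness. If they agree before time $t+t'$, then at that time $\theta_1$ separates the two orbits and the symbols differ. ∎

**Remark (1).** If all powers of a nonempty word $z$ belonged to $\mathcal L(\Lambda)$, every $2^n$ would divide $|z|$. This is impossible. Since $\mathcal L(\Lambda)$ is infinite and closed under taking factors, the pumping lemma shows that it is never context-free.

### 2.2. The bimodal case

Let the laps be $L,R,B$ and the turning points $\theta_C<\theta_K$. If $m=1$, the single link is always broken, so $e_n$ alternates and the frequencies are rational. Suppose that $m=2$.

Let $X_n$ be the word between an $n$-hole of type $C$ and the next $n$-hole, and let $Y_n$ be the corresponding word for type $K$. Then $|X_n|+|Y_n|+2=2^n$. Put
$$V_n=e_{n-1}(C)\in\{L,R\},\qquad U_n=e_{n-1}(K)\in\{R,B\},$$
and let a bar denote the other element of the pair.

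Exactly one link is broken at each generation. Write $s_n=l$ if $C\to K$ is kept, and $s_n=r$ otherwise. Lemma 2.1 gives the recursion of MacKay and Tresser [3]:
$$\begin{aligned}
s_n=l:&\quad X_{n+1}=X_n,\quad Y_{n+1}=Y_n\bar V_nX_nU_nY_n,\quad U_{n+1}=U_n,\quad V_{n+1}=\bar V_n;\\
s_n=r:&\quad X_{n+1}=X_n\bar U_nY_nV_nX_n,\quad Y_{n+1}=Y_n,\quad U_{n+1}=\bar U_n,\quad V_{n+1}=V_n.
\end{aligned}\tag{2}$$
We call $s=(s_n)$ the *address* of $\Lambda$. It records which coordinate of $e_n$ changes, so each of $s$ and $\varphi$ is obtained from the other by a finite-state transducer.

Let $D$ be the set of $+-+$ bimodal maps whose periods are exactly the powers of two. This is the boundary of chaos considered in [2, 3].

**Lemma 2.3.** *Every sequence $(\epsilon_n)_{n\ge1}$ over $\{R,B\}$ is the sequence $e_n(K)$ of a period-doubling attractor of a map in $D$, with $m=2$ and $n_0=1$.*

*Proof.* Take two middle-third Cantor sets $\Lambda_C<\Lambda_K$ in the interior of $I$, each identified with $\{0,1\}^{\mathbb N}$ in lexicographic order. Let $\theta_K\in\Lambda_K$ have $n$th digit $1$ exactly when $\epsilon_n=R$. The point $\theta_C\in\Lambda_C$ will be chosen below.

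Put $f(\theta_C)=1^\infty\in\Lambda_K$ and $f(\theta_K)=0^\infty\in\Lambda_C$. Suppose $x$ first differs from the turning point of its Cantor set at digit $j+1$, and then has tail $y$. Let $\bar y$ be the digitwise complement. Define $f(x)$, in the other Cantor set, by

| | $x$ left of the turning point | $x$ right of the turning point |
|---|---|---|
| $x\in\Lambda_C$ | $1^j0y$ | $1^j0\bar y$ |
| $x\in\Lambda_K$ | $0^j1\bar y$ | $0^j1y$ |

Fix the endpoints of $I$ and interpolate linearly. This gives a continuous $+-+$ map.

The map permutes the cylinders of length $j$, in a way that depends only on the first $j$ digits of the turning points. For $j=0$ the permutation is cyclic. If it is cyclic for $j-1$, then for $j$ it is either cyclic or has two cycles that separate siblings. Changing digit $j$ of $\theta_C$ composes it with a transposition of two siblings. We can therefore choose the digits of $\theta_C$ successively so that every permutation is cyclic. The convex hulls of the cylinders then serve as the intervals $J_{j+1,t}$.

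Periodic points outside the convex hull of $\Lambda$ are fixed. Any other periodic orbit lies in the central gaps of the intervals of one generation $n$. As $f$ is monotone on each gap, its period is $2^n$ or $2^{n+1}$. The orbits $\pi_t$ of Lemma 2.1, together with the fixed endpoints, supply all powers of two. ∎

## 3. The hierarchy above the indexed languages

A 1-store is an ordinary stack, and a $(k+1)$-store is a stack of $k$-stores. One may operate on its top $k$-store, duplicate it, or discard it. A *$k$-automaton* is a one-way finite automaton equipped with a $k$-store, with silent moves allowed [8].

The *level* of a language is the least $k\ge1$ for which a nondeterministic $k$-automaton accepts it. The *deterministic level* is defined in the same way. The 1-automata accept the context-free languages and the 2-automata accept the indexed languages. Each class is closed under finite-state transductions, and all of them consist of context-sensitive languages [9].

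We use Caucal's description of these machines by labelled graphs [10]. Monadic second-order (MSO) logic quantifies over vertices and sets of vertices. An *MSO transduction* takes finitely many copies of a graph and defines a new graph on them by MSO formulas. Let $\mathcal G_0$ be the class of finite graphs, and let $\mathcal G_{k+1}$ consist of the graphs MSO-definable in tree unfoldings of graphs of $\mathcal G_k$. For $k\ge1$ the following facts are known [10, 11, 12].

**(F1)** $\mathcal G_k$ is closed under MSO transductions.

**(F2)** Configuration graphs of $k$-automata belong to $\mathcal G_k$. In particular, so does the graph of $k$-stores with their operations.

**(F3)** A prefix-closed language has deterministic level at most $k$ if and only if it is the set of path labels from the root of a deterministic graph in $\mathcal G_k$. An infinite word, viewed as a labelled path, belongs to $\mathcal G_k$ if and only if a deterministic $k$-automaton without input prints it.

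The *level of an infinite word* is the least such $k\ge1$. The words of level 1 are the eventually periodic ones. Those of level at most 2 are the morphic words, obtained by iterating a substitution and renaming letters [13].

Our first tool raises the level by one. A *program* is a rooted graph with two kinds of vertices.

- A *word vertex* either carries a letter or has an ordered list, of bounded length, of children that are word vertices. There is no infinite descending path, so each word vertex spells a finite word by concatenation.
- A *control vertex* $v$ points to one word vertex, whose word we denote by $[v]$. It also has edges to control vertices, labelled by distinct letters.

The language of the program consists of the prefixes of the words $[v_0]a_1[v_1]a_2\cdots$ read along control paths from the root.

**Lemma 3.1.** *If a program belongs to $\mathcal G_k$, the prefix tree of its language belongs to $\mathcal G_{k+1}$.*

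*Proof.* In the unfolding, each control node has its own copy of the derivation tree of its word. Take as vertices the root, the letter leaves, and the other control nodes, each of which stands for its incoming letter. The relation "is the next letter read" is defined in MSO from the left-to-right order of leaves and the control edges. ∎

The second tool lowers the level. It is a copying argument in the tradition of Engelfriet and Skyum [14], and uses a tree representation of infinite words like that of Braud and Carayol [13].

**Lemma 3.2.** *Let $H=z_0d_0z_1d_1\cdots$, where the $d_j$ are letters of a marker alphabet and the $z_j$ are pairwise different words without markers. Then $H$ is not eventually periodic. If $H$ has level at most $k+1$, where $k\ge1$, then $d_0d_1\cdots$ has level at most $k$.*

*Proof.* The first assertion is clear. Take a deterministic $(k+1)$-automaton printing $H$. Its *surface* at a given time is the pair consisting of its state and its top $k$-store.

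Arrange the times of the run in a tree as follows. A step that duplicates the top $k$-store has as children the next time and, if there is a matching discard, the time just after it. A step that discards the top $k$-store has no children. Any other step has the next time as its only child. Preorder in this tree is the order of time.

The subtree at a given time, and the word printed in it, depend only on the surface. The tree is therefore the unfolding of a graph $G$ of surfaces. The predicates "from this surface the current top store is eventually discarded, with resulting state $q$" form the least fixed point of an MSO-definable monotone operator. Hence $G\in\mathcal G_k$ by (F1) and (F2).

Call a surface *large* if its subtree prints at least two markers. A large surface occurs at only one time. Indeed, two occurrences would print their first markers at different times, and would follow them with the same block $z_j$. The large surfaces are also closed under taking ancestors, so they form a tree inside $G$ itself.

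Every marker is printed either at a large surface, or in the subtree of a child of one that is not large. Such a subtree prints at most one marker. Largeness, the identity of this single marker, and preorder on the tree of large surfaces are all MSO-definable in $G$. Thus $d_0d_1\cdots$ is an MSO transduction of $G$. ∎

**Remark (2).** There are binary words of every exact level. If $d$ has level $k$, then $d_0\,a\,d_1\,a^2d_2\,a^3\cdots$ has level at most $k+1$ by Lemma 3.1, and at least $k+1$ by Lemma 3.2. A binary block code preserves the level.

For nondeterministic machines we use Damm's rational index method [15], in the following crude form. Write $\exp_0(q)=q$ and $\exp_{j+1}(q)=2^{\exp_j(q)}$.

**Lemma 3.3.** *For every $k$ there is a $\tau$ with the following property. Let $\mathcal L$ have level at most $k$, and let $q$ be large enough. If a $q$-state finite automaton accepts a word of $\mathcal L$, it accepts one of length at most $\exp_\tau(q)$.*

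*Proof.* By [16], $\mathcal L$ is generated by a finite system of recursive, simply typed definitions of order $k$. The constants are the letters, an end marker and binary choice. Interpret a ground term as the set of states from which some word it generates is accepted, and interpret higher types by monotone maps.

Chains in these lattices have length at most $\exp_k(q^{O(1)})$, so the least fixed point is reached within that many iterations. Unfolding the definitions that often gives a recursion-free term, of size at most $\exp_{k+1}(q^{O(1)})$, which still generates an accepted word. This word is read along a branch of the normal form. Normalisation increases size by at most a tower of exponentials whose height depends only on the order [17]. ∎

## 4. The classification and its proof

We first treat attractors with any number of turning points, and then obtain the exact level in the bimodal case.

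### 4.1. The multimodal case

**Theorem 4.1.** *Let $\Lambda$ be a period-doubling attractor of a piecewise monotone map.*

*(i) If its frequency word has level $k$, then $\mathcal L(\Lambda)$ has deterministic level at most $k+1$.*

*(ii) $\mathcal L(\Lambda)$ is indexed if and only if all symbol frequencies are rational.*

*Proof of (i).* By (F1), (F3) and Lemma 3.1, it suffices to obtain a program for $\mathcal L(\Lambda)$ from the sequence $(e_n)$ by an MSO transduction.

*Step (1): definability.* A set of positions in the sequence codes a 2-adic integer. Addition and congruence modulo $2^n$ are MSO-definable in this coding.

Normalise $\theta_1=0$ and list the types in increasing order of $\theta_i\bmod 2^n$. Along this list, the coefficient of $2^n$ in $\theta_i$ changes precisely at the broken links. The list for generation $n+1$ has the types with coefficient $0$ first and those with coefficient $1$ after them, each group in its old order. By Lemma 2.1, a finite automaton reading $(e_n)$ computes these lists and coefficients.

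The $\theta_i$ are therefore definable. So are regularity of $x$, the symbol $\sigma(x)$, and the $n$-hole preceding $x$.

*Step (2): word vertices.* For $n\ge n_1=n_0+1$, let $Z_n(i)$ be the word between an $n$-hole of type $i$ and the next $n$-hole. Each $Z_{n+1}(i)$ is a concatenation of at most $2m$ words $Z_n(j)$, separated by letters $e_n(j)$. The automaton of Step (1) knows which ones. This defines the word vertices, the finitely many words $Z_{n_1}(i)$ being given explicitly.

*Step (3): control vertices.* For a word $w$, let $E(n,i,w)$ be the set of regular $n$-holes $x$ of type $i$ such that the last $|w|$ of the $n$-holes among $\dots,x-1,x$ carry the word $w$. The control vertices are the triples $(n,i,w)$ with $|w|\le19m$ and $E(n,i,w)\ne\emptyset$. We maintain the following invariant: on arrival at $(n,i,w)$, the occurrences of the input read so far end exactly at the points of $E(n,i,w)$.

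A finite initial part reads $2^{n_1+3}$ letters and continues through the next $n_1$-hole. By Lemma 2.2 this establishes the invariant, with $|w|=8m+1$.

The vertex $(n,i,w)$ points to $Z_n(i)$, which is the forced continuation. Let $j$ be the type of the next hole. For each letter $a$ with $E(n,j,wa)\neq\emptyset$ there is an edge labelled $a$, normally leading to $(n,j,wa)$.

If $E(n,j,wa)$ consists entirely of $(n+1)$-holes, the edge leads instead to $(n+1,j,w')$. Here $w'$ retains the letters of $wa$ that occupy $(n+1)$-holes. The deleted letters are forced by the residue modulo $2^{n+1}$, so the set $E$ is unchanged by this switch. The invariant is preserved in both cases.

It remains to check the bound on $|w|$. Once $|w|=16m+1$, the recorded holes span more than $2^{n+4}$ positions. By Lemma 2.2, $E(n,i,w)$ then lies in one residue class modulo $2^{n+1}$, so a switch occurs within $2m$ moves. It deletes $m$ out of every $2m$ consecutive letters, leaving at most $16m$. Thus $|w|$ never exceeds $19m$.

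There are finitely many pairs $(i,w)$, and every condition used is definable by Step (1). This proves (i).

*Proof of (ii).* If the frequencies are rational, then $\varphi$ has level 1 and (i) applies.

Conversely, let $\mathcal L(\Lambda)$ be indexed. Smith [18, Theorem 11] proved that every infinite indexed language contains an infinite set $\{g(h^j(w)):j\ge0\}$, where $h$ is a morphism and $g$ is a letter-to-letter map. We consider only letters occurring in some $h^j(w)$. For each letter $b$, the length $|h^j(b)|$ is eventually zero or has exact order $j^\alpha\lambda^j$ for some $\alpha\ge0$ and $\lambda\ge1$ [19]. Call $b$ *growing* if this length is unbounded. We shall examine return words, as in Durand's study of substitutive sequences [20].

Choose a growing letter $b$ of slowest order. All its growing descendants have the same order. Every growing letter has a growing letter in its image, so after replacing $b$ by a descendant we may assume that $h^t(b)=xby$ for some $t\ge1$.

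Suppose that $xy$ contained no growing letter. The sequences of words $h^{tj}(x)$ and $h^{tj}(y)$ would then be eventually periodic, and not both eventually empty. The words $h^{tj}(b)$ would contain arbitrarily high powers of a fixed nonempty word, contrary to Remark (1). Hence the number of growing letters in $h^{tj}(b)$ is unbounded, and one of these words has a factor $ava$ with $a$ growing.

Put $u_j=g(h^j(av))$ and $\ell_j=|u_j|$. The word $g(h^j(a))$ occurs twice at distance $\ell_j$ in a word of $\mathcal L(\Lambda)$, and its length is at least a fixed fraction of $\ell_j$. By Lemma 2.2,
$$\ell_j=q_j2^{n_j},\qquad\text{with } q_j\text{ odd and bounded}.$$
The ratios $\ell_{j+1}/\ell_j$ are bounded above and away from zero, so they take finitely many rational values. Choose an odd prime that divides no $q_j$ and modulo which these values remain distinct.

The letter counts of $u_j$ come from powers of an integer matrix, so they are eventually periodic modulo every integer. It follows that the ratios are eventually periodic. Since the $q_j$ are bounded and $\ell_j\to\infty$, there are $p,d\ge1$ with $\ell_{j+p}=2^d\ell_j$ for all large $j$.

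Fix a turning point $c$. By (1), the integers $\eta_j=N_c(u_{j+p})-2^dN_c(u_j)$ are bounded. They are eventually periodic modulo every integer, and hence eventually periodic. For large $j$, (1) and telescoping give
$$\beta_c=\frac{N_c(u_j)}{\ell_j}+\sum_{i\ge0}\frac{\eta_{j+ip}}{2^{d(i+1)}\ell_j}\in\mathbb Q .\qquad∎$$

The Feigenbaum attractor has frequencies $1/3$ and $2/3$, so the known unimodal result is a special case. If $\varphi$ is morphic but not eventually periodic, both the level and the deterministic level of $\mathcal L(\Lambda)$ are exactly three.

### 4.2. The bimodal case

**Theorem 4.2.**

*(i) Let $\Lambda$ be a period-doubling attractor of a bimodal map. The deterministic level of $\mathcal L(\Lambda)$ is exactly one more than the level of its frequency word. If either level is finite, so is the other.*

*(ii) Every integer $k\ge2$ is the deterministic level of the attractor of some map in $D$.*

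*Proof.* Part (ii) follows from (i), Lemma 2.3 and Remark (2), since a finite transducer computes $e_n(C)$ from $e_n(K)$.

If $\varphi$ is eventually periodic, (i) follows from Theorem 4.1 and Remark (1). We may therefore assume that $m=2$ and that both letters occur infinitely often in $s$. An $n$-hole of either type can then carry either of its two symbols.

Suppose that $\mathcal L(\Lambda)$ has deterministic level at most $k+1$, where $k\ge1$. In view of Theorem 4.1(i), it remains to show that $s$ has level at most $k$. We construct a walk through the language which reads off $s$ at exponentially spaced points, and then apply Lemma 3.2. Call a word *special* if it has two one-letter extensions to the right in $\mathcal L(\Lambda)$. Throughout, $n\ge n_0+5$.

*Step (1): stations.* A *$C$-station of index $n$* is a suffix of $Y_n$ of length at least $2^{n-1}$, where $s_{n-1}=l$. A *$K$-station of index $n$* is a suffix of $X_n$ of length at least $2^{n-1}$, where $s_{n-1}=r$. Stations are special. The two kinds are symmetric, so we discuss a $C$-station $u$.

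We claim that every occurrence of $u$ is immediately followed by an $(n-1)$-hole of type $C$. Compare an arbitrary occurrence with a standard one, ending just before an $n$-hole of type $C$. By Lemma 2.2, their phases agree modulo $2^{n-4}$.

Suppose they agree modulo $2^j$, where $n-4\le j\le n-2$. Let $i$ be the type with $e_{j+1}(i)\ne e_j(i)$. The standard occurrence covers a point congruent to $\theta_i+2^{j+1}$ modulo $2^{j+2}$. For $j\le n-3$ this follows from its length. For $j=n-2$ it follows because $i=C$ and $u$ ends in $\bar V_{n-1}X_{n-1}U_{n-1}Y_{n-1}$.

The corresponding point of the other occurrence is a $j$-hole of type $i$ whose symbol is not $e_j(i)$. It is therefore a $(j+1)$-hole, and the phases agree modulo $2^{j+1}$. The claim follows by induction.

*Step (2): a test for the next letters of the address.* Let $p\ge n$ be least with $s_p=l$. Then $Y_p=Y_n$ and
$$e_{n-1}(C)=\dots=e_{p-1}(C)=V_n .$$
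By Step (1), the last letter of any occurrence of $u\bar V_n$ occupies a $p$-hole of type $C$. The continuation $X_p$ is therefore forced.

The word $u\bar V_nX_p$ is special. It extends by $U_p$, as one sees inside $Y_{p+1}$. For the other extension, let $p'>p$ be least with $s_{p'}=r$, and take a regular $(p'+1)$-hole of type $C$ carrying $\bar V_n$. It is preceded by $Y_n$ and followed by $X_{p'+1}$, which begins with $X_p\bar U_p$.

Consequently, the letters read from $u\bar V_n$ up to the first special word spell exactly $X_p$. Let $M_j$ be the number of letters $L$ in $X_jY_j$. By (2),
$$M_{j+1}=2M_j+\begin{cases}1&\text{if }e_j(C)=L,\\0&\text{otherwise.}\end{cases}$$
Thus $M_p\bmod8$ determines $e_{p-3}(C)$, $e_{p-2}(C)$ and $e_{p-1}(C)$, and hence $s_{p-2}$ and $s_{p-1}$. Since $s_{n-1}=l$, these two letters distinguish the cases
$$p=n,\qquad p=n+1,\qquad p\ge n+2 .$$
A finite control that knows the number of $L$'s in $Y_n$ modulo 8 can therefore decide between these cases by inspecting the branch that begins with $\bar V_n$.

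*Step (3): moving to the next station.* The finite control stores the type of the station and the symbols $U_n,V_n$. It also stores the lengths of $X_n,Y_n$ modulo 5 and their letter counts modulo 8. It updates these data by (2) whenever it learns further letters of $s$.

*Case (a): $p\le n+1$.* Append $\bar V_nX_pU_pY_p$ to $u$. The result is a $C$-station of index $p+1$. After the first letter, the phase is determined modulo $2^p$. The control therefore follows the forced letters, chooses $U_p$ at the first special word, and stops at the second. It has learned that $s_n\cdots s_p$ is $l$ or $rl$.

*Case (b): $p\ge n+2$.* Here the tested branch could skip arbitrarily many generations, so we take the other one. Append
$$V_nX_n\,\bar U_{n+1}Y_{n+1}V_{n+1}X_{n+1}.$$
By (2), the result is a $K$-station of index $n+2$. Write $U=U_n$, $V=V_n$, $X=X_n=X_{n-1}$ and $Y=Y_{n-1}$. Then $Y_n=YVXUY$, and the appended word is
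$$(VXUY)(VXUY)(VX\bar UY)(VXUY)\,VX .$$

By Step (1), special words can occur only just before the displayed letters $V,U,\bar U$, and at the end. Whenever the choice is between $L$ and $R$, the control takes $V$. A choice between $R$ and $B$ can occur only after $|X|+1+j2^{n-1}$ appended letters, with $0\le j\le4$. These five numbers are distinct modulo 5, so the control can identify $j$. It takes $U$ for $j=0,1,3$, takes $\bar U$ for $j=2$, and stops for $j=4$. It has learned that $s_ns_{n+1}=rr$.

*Step (4): lowering the level.* Start at a fixed station and repeat these moves. Let $z_j$ be the word appended in move $j$, and let $d_j$ be a marker recording the one or two address letters learned in that move. A move arriving at index $n'$ has length in $[2^{n'-1},2^{n'})$. The words $z_j$ are thus pairwise different.

By (F3), $\mathcal L(\Lambda)$ is the path language of a deterministic graph $\Gamma\in\mathcal G_{k+1}$. A word is special exactly when its vertex has two outgoing edges. The test of Step (2) runs a finite automaton along a path, so it is MSO-definable. The walk, with markers inserted, is therefore definable on finitely many copies of $\Gamma$, indexed by the states of the control.

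The walk spells $H=z_0d_0z_1d_1\cdots$. It never repeats a pair of a vertex and a control state, since $H$ is not eventually periodic. Hence $H\in\mathcal G_{k+1}$ by (F1). By Lemma 3.2, the word $d_0d_1\cdots$ has level at most $k$. Expanding its markers gives a tail of $s$, so $s$ and $\varphi$ have level at most $k$. ∎

This proof uses determinism to detect special words. The next theorem shows that the whole hierarchy is still needed when the machine may guess.

**Theorem 4.3.**

*(i) For every $k$, some map in $D$ has an attractor whose language has finite nondeterministic level greater than $k$.*

*(ii) Some map in $D$ has an attractor whose language is context-sensitive but is accepted by no $k$-automaton, for any $k$.*

*Proof.* Let $P=\{p_1<p_2<\cdots\}$ be a set of positive even integers. Use Lemma 2.3 with $e_n(K)=B$ exactly for $n\in P$, and normalise $\theta_K=0$. A regular point then has symbol $B$ exactly when its 2-adic valuation belongs to $P$.

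Let $\chi(t)=0,1,-1$ for $t\equiv0,1,2\pmod3$, and put
$$\Delta(u_1\cdots u_N)=\sum_{t:\,u_t=B}\chi(t).$$
Suppose that $u\in\mathcal L(\Lambda)$ and $|u|\le2^{p_q}$. The letters $B$ in $u$ occupy at most $q-1$ arithmetic progressions whose differences are powers of two, and at most one further position. Any three consecutive terms of such a progression contribute zero, so each progression contributes at most $1$ in absolute value. Hence $|\Delta(u)|\le q$.

On the other hand, let $N=2^{p_{q+1}}$ and take a regular $x\equiv0\pmod{2N}$. In $\sigma(x+1)\cdots\sigma(x+N)$, each $p_j$ with $j\le q+1$ contributes the sum of $\chi$ over the odd integers up to $N/2^{p_j}$. This bound is a power of 4, so the sum is $1$. The word therefore has $\Delta=q+1$.

An automaton with $6q+4$ states accepts the words having a prefix with $|\Delta|>q$. We have shown that it accepts a word of $\mathcal L(\Lambda)$, but none of length at most $2^{p_q}$. If $\mathcal L(\Lambda)$ has level at most $k$, Lemma 3.3 gives
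$$2^{p_q}<\exp_\tau(6q+4)\quad\text{for all large }q. \tag{3}$$

(i) Take $p_q=\exp_j(q)$ with $j\ge\max(\tau,1)$. Then (3) fails, so the level exceeds $k$.

To see that it is finite, note that passing from a set $S$ to $\{2^n:n\in S\}$ raises the level of its characteristic word by at most one. This is Lemma 3.1, applied to the program whose $n$th control vertex spells $0^{2^n-1}$ and then emits $1$ or $0$ according as $n+1\in S$ or not. Hence $\varphi$ has level at most $j+1$, and $\mathcal L(\Lambda)$ has level at most $j+2$.

(ii) Take $p_1=4$ and $p_{q+1}=2^{p_q}$. Then (3) fails for every $\tau$.

Given a word $u$ of length $N\ge4$, let $p\in P$ be least with $2^p\ge N$. Then $p\le N$. Since $s_ps_{p+1}s_{p+2}=rrl$, both $X=X_{p+3}$ and $Y=Y_{p+3}$ are longer than $u$. Thus $u\in\mathcal L(\Lambda)$ exactly when it is a factor of $XRY$, $XBY$, $YLX$ or $YRX$. Positions in these words have $O(N)$ bits, and (2) computes the symbol at any position in space $O(N)$. Membership is decidable in linear space, so the language is context-sensitive. ∎

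## 5. Describing the whole boundary at once

We return to the language of [2]. For a finite word $s$ over $\{l,r\}$, obtain $X_s,Y_s,U_s,V_s$ from (2), starting with $X,Y$ empty and $U=V=R$. Let $w_n$ be the concatenation, over all $s$ of length $n$ in lexicographic order, of the expressions
$$\langle(X_sU_sY_sC)^\infty:(Y_sV_sX_sK)^\infty\rangle ,$$
in which $C$, $K$ and the punctuation are treated as letters. Then $\mathcal B_\infty=\{w_n:n\ge1\}$.

**Theorem 5.1.** *The language $\mathcal B_\infty$ has level exactly three.*

*Proof.* It is not indexed, by [2, Theorem 4.2].

For the upper bound, take vertices $a_n$ for $n\ge1$ and $b_n$ for $n\ge0$. For $n\ge1$, draw edges $a_n\to a_{n+1}$ and $a_n\to b_n$, and two edges $b_n\to b_{n-1}$ labelled $l$ and $r$. This graph belongs to $\mathcal G_1$. Its unfolding belongs to $\mathcal G_2$, and is a spine carrying complete binary trees of heights $1,2,\dots$

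At the node $s$ of each tree, place word vertices for $X_s$ and $Y_s$, defined by (2) from those at its parent. The symbols $U_s,V_s$ depend only on the parities of the numbers of $r$'s and $l$'s in $s$, so they are definable. Let the control visit the leaves of the successive trees from left to right. It spells the displayed expression at each leaf, and a separator $\#$ after each tree.

This program belongs to $\mathcal G_2$ by (F1). By Lemma 3.1, the prefixes of $w_1\#w_2\#\cdots$ form a language of level at most three. A finite-state transduction extracts $\mathcal B_\infty$ from it. ∎

## 6. On the model for the onset of chaos

The list of all routes to chaos has level three, whereas a single route can require any deterministic level from two upwards. In the list, the choices $l$ and $r$ are merely enumerated. For an individual attractor they must be generated, and converting them into symbol sequences costs a deterministic machine exactly one further nesting of its store. With one turning point there is no choice to make, which explains why the unimodal onset of chaos is always indexed.

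Two questions remain open. For three or more turning points, we have proved the upper bound at every level, but the matching lower bound only when the frequency word has level one or two. For bimodal maps, we know that nondeterministic levels are unbounded, but not whether they always equal the deterministic levels of Theorem 4.2.

## References

[1] J. P. Crutchfield, K. Young, "Computation at the onset of chaos", in *Complexity, Entropy and the Physics of Information*, Addison-Wesley (1990).

[2] P. Lakdawala, "The computational complexity of symbolic dynamics at the onset of chaos", arXiv:chao-dyn/9507009 (1995).

[3] R. S. MacKay, C. Tresser, "Boundary of topological chaos for bimodal maps of the interval", *J. London Math. Soc.* **37** (1988) 164.

[4] H. Xie, *Grammatical Complexity and One-Dimensional Dynamical Systems*, World Scientific (1996).

[5] C. Moore, P. Lakdawala, "Queues, stacks, and transcendentality at the transition to chaos", *Physica D* **135** (2000) 24.

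[6] P. Kůrka, "Language complexity of unimodal systems", *Complex Systems* **10** (1996).

[7] C. Rojas, M. Yampolsky, "The computational capacity of the logistic family", arXiv:2611.03028 (2026).

[8] A. N. Maslov, "Multilevel stack automata", *Problems Inform. Transmission* **12** (1976) 38.

[9] K. Inaba, S. Maneth, "The complexity of tree transducer output languages", in *Proc. FSTTCS* (2008).

[10] D. Caucal, "On infinite terms having a decidable monadic theory", in *Proc. MFCS* (2002).

[11] A. Carayol, S. Wöhrle, "The Caucal hierarchy of infinite graphs in terms of logic and higher-order pushdown automata", in *Proc. FSTTCS* (2003).

[12] T. Knapik, D. Niwiński, P. Urzyczyn, "Higher-order pushdown trees are easy", in *Proc. FoSSaCS* (2002).

[13] L. Braud, A. Carayol, "Linear orders in the pushdown hierarchy", in *Proc. ICALP* (2010).

[14] J. Engelfriet, S. Skyum, "Copying theorems", *Inform. Process. Lett.* **4** (1976) 157.

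[15] W. Damm, "The IO- and OI-hierarchies", *Theoret. Comput. Sci.* **20** (1982) 95.

[16] W. Damm, A. Goerdt, "An automata-theoretical characterization of the OI-hierarchy", *Inform. and Control* **71** (1986) 1.

[17] H. Schwichtenberg, "Complexity of normalization in the pure typed lambda-calculus", in *The L. E. J. Brouwer Centenary Symposium*, North-Holland (1982).

[18] T. Smith, "On infinite words determined by indexed languages", in *Proc. MFCS* (2014); arXiv:1406.3373.

[19] A. Salomaa, M. Soittola, *Automata-Theoretic Aspects of Formal Power Series*, Springer (1978).

[20] F. Durand, "A characterization of substitutive sequences using return words", *Discrete Math.* **179** (1998) 89.
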